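# Interacting dark energy: exact viability conditions beyond the doom factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viability conditions for interacting dark energy (IDE) are usually found by combining positivity of the energy densities with the sign of the doom factor. This selects phantom dark energy and allows a big rip. We replace the doom factor by a stability criterion that is necessary and sufficient apart from marginal cases. It is uniform in wavenumber, extends from the radiation era to the infinite future, and covers generic positive kernels $Q=H\rho_{\rm de}f(\rho_{\rm dm}/\rho_{\rm de})$. For the standard gauge-invariant perturbation equations, every such model with a big rip is ill-posed. The model $Q=\delta H\rho_{\rm dm}$ therefore has no viable phantom region. The model $Q=\delta H\rho_{\rm de}$ has two viable regions: the phantom region $\delta>-3(1+\omega)$, and a quintessence window that ends at a late-time instability, at $\delta\simeq 3(1+\omega)^2/[2(1+c_s^2)]$ for $\omega$ near $-1$.

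## 1 Introduction

In IDE models, dark matter (DM) and dark energy (DE) obey

$$
\dot\rho_{\rm dm}+3H\rho_{\rm dm}=Q,\qquad \dot\rho_{\rm de}+3H(1+\omega)\rho_{\rm de}=-Q, \tag{1.1}
$$

while baryons (bm) and radiation (r) are conserved. Van der Westhuizen and Abebe [1] showed that, for $Q=\delta H\rho_{\rm de}$ and $Q=\delta H\rho_{\rm dm}$, positive densities require energy to flow from DE to DM (the iDEDM regime, $Q>0$). They then demanded a negative doom factor [5],

$$
\mathbf d=\frac{Q}{3H\rho_{\rm de}(1+\omega)}<0,
$$

and concluded that viable models are phantom, $\omega<-1$. The background conditions have since been extended to eight kernels [2], but the sign of $\mathbf d$ remains the working test of stability [2–4].

That test comes from the early-time, large-scale instability of [7], and was derived for $|\mathbf d|>1$ [5]. He, Wang and Abdalla [8] computed the super-horizon exponents of the radiation era. They found that phantom models are stable there, and that weakly coupled quintessence with $Q\propto\rho_{\rm de}$ can be. Related analyses appear in [9, 10]. A future blow-up of perturbations was found in [11], where the matter density becomes negative, and a hyperbolicity bound was derived in [12] for an exchange confined to the perturbations. To our knowledge, no criterion covering all scales and the whole expansion history has been given for the models of [1, 2].

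In this article:

- We prove such a criterion for a general kernel (theorem 1).
- We show that the coupling changes the DE sound speed, and that a big rip forces this speed to become imaginary at a finite time (section 2.4).
- We find an instability on the future attractor, which sets the upper limit on the coupling for quintessence (sections 2.5 and 3.1).
- We obtain the viable parameter space of the two models of [1] and of the further kernels of [2] (table 1).

## 2 Stability of interacting dark energy models

### 2.1 Background cosmology

The universe is spatially flat, $\omega\neq-1$ is constant, and a prime denotes $d/dN$ with $N=\ln a$. We put

$$
\gamma=1+\omega,\qquad r=\frac{\rho_{\rm dm}}{\rho_{\rm de}},\qquad y=\frac r{1+r},\qquad Q=H\rho_{\rm de}f(y).
$$

Equation (1.1) then gives

$$
y'=(1-y)(f+3\omega y). \tag{2.1}
$$

We consider the generic iDEDM histories with positive densities and decreasing $r$:

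- **(A1)** $y$ decreases from $y_-\le1$ in the past to $y_+\ge0$ in the future. Both are simple zeros of the right side of (2.1). The function $f$ is smooth on $[y_+,y_-]$ and positive in its interior.
- **(A2)** The final equation of state $\omega_+=\omega(1-y_+)$ is less than $-1/3$.

Given (A1), condition (A2) holds whenever the universe accelerates today. Radiation dominates as $N\to-\infty$ and the dark sector dominates as $N\to+\infty$. The density fractions and their derivatives converge exponentially at both ends. There is a big rip exactly when $\omega_+<-1$.

We will need

$$
x=\frac f\gamma=3\mathbf d,\qquad \mu=\frac fr,\qquad g=y(1-y)\frac{df}{dy},\qquad b=\mu-\frac gr=-y(1-y)\frac{d\mu}{dy},
$$

and, in terms of the total density, total pressure and deceleration parameter,

$$
E=\frac{\rho+P}{\rho},\qquad \epsilon=\tfrac32E=1+q .
$$

At $y_-=1$ we have $\mu=g=b=0$, and at $y_+=0$ we have $f=g=b=0$. At an endpoint inside $(0,1)$,

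$$
f=-3\omega y,\qquad \mu=-3\omega(1-y),\qquad \gamma(3+x)=3-\mu . \tag{2.2}
$$

In particular, if $y_+>0$, then at that endpoint

$$
2\epsilon=3-\mu,\qquad \epsilon<1<\mu,\qquad \alpha\equiv\mu-g/y>0 . \tag{2.3}
$$

The last inequality says that $y_+$ is a simple attracting zero.

### 2.2 Perturbations and the meaning of stability

We use the gauge-invariant prescription of Gavela et al. [6], which remains standard [4]. The transfer four-vector is parallel to the DM velocity, and $H$ in $Q$ is one third of the expansion of the total fluid. The DE has a constant rest-frame sound speed with $1/3<c_s^2\le1$; the usual choice is $c_s^2=1$. Radiation is treated as a perfect fluid. The baryon–DM relative velocity obeys a closed equation and decays, so we set it to zero.

We work in the synchronous gauge comoving with the DM, with metric perturbations $h,\eta$, density contrasts $D_A$ and velocity divergences $\theta_A$ [13]. With $\mathcal H=aH$, define

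$$
\kappa=\frac k{\mathcal H},\qquad V_A=\frac{\mathcal H\theta_A}{k^2},\qquad \vartheta=\frac{h'}2,\qquad s=D_{\rm dm}-D_{\rm de},\qquad m=3(c_s^2-\omega).
$$

The DE contrast in its rest frame, the total velocity and the perturbation $\mathcal K=\delta H/H$ are

$$
\Delta=D_{\rm de}+\gamma(3+x)V_{\rm de},\qquad
EV_T=\gamma\Omega_{\rm de}V_{\rm de}+\tfrac43\Omega_{\rm r}V_{\rm r},\qquad
\mathcal K=\tfrac13(\vartheta+\kappa^2V_T).
$$

The perturbations of $Q/\rho_{\rm de}$ and $Q/\rho_{\rm dm}$ are $H(f\mathcal K+gs)$ and $H(\mu\mathcal K-bs)$. The Einstein and conservation equations therefore read

$$
\begin{aligned}
\eta'&=\tfrac32EV_T, & \vartheta&=\kappa^2\eta+\tfrac32\textstyle\sum_A\Omega_AD_A,\\
D_{\rm dm}'&=-\vartheta+\mu\mathcal K-bs, & D_{\rm bm}'&=-\vartheta,\\
D_{\rm de}'&=-\gamma(\vartheta+\kappa^2V_{\rm de})-m\Delta-gs-f\mathcal K,\quad & V_{\rm de}'&=(x-\epsilon)V_{\rm de}+c_s^2\Delta/\gamma,\\
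D_{\rm r}'&=-\tfrac43(\vartheta+\kappa^2V_{\rm r}), & V_{\rm r}'&=-qV_{\rm r}+\tfrac14D_{\rm r}.
\end{aligned} \tag{2.4}
$$

For $f=\delta$ and $c_s^2=1$, the dark sector equations are (4.1)–(4.4) of [6]. The system implies

$$
\vartheta'=-(1-q)\vartheta-\tfrac32\Big[\Omega_{\rm dm}D_{\rm dm}+\Omega_{\rm bm}D_{\rm bm}+2\Omega_{\rm r}D_{\rm r}+\Omega_{\rm de}\big((1+3\omega)D_{\rm de}+m\Delta\big)\Big]. \tag{2.5}
$$

In units with $\mathcal H_0=1$, we measure a Fourier mode $X$ by

$$
\|X\|=(1+\kappa^2)|\eta|+\sum_A|D_A|+(1+\kappa)|V_{\rm de}|+\sigma|V_{\rm r}| .
$$

Here $\sigma=1+\kappa$ for $N\le0$ and $\sigma=(1+k)/\mathcal H$ for $N\ge0$. The late-time weight allows the physical radiation velocity to freeze at a constant, as it does in $\Lambda$CDM.

**Definition.** A model is *stable* if there is a constant $c_1$ such that every solution of (2.4) obeys

$$
\|X(N)\|\le c_1\ln(2+k)\,\|X(N_i)\|\qquad\text{for all }k>0\text{ and all }N\ge N_i . \tag{2.6}
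$$

It is *viable* if it is stable and its densities are always positive.

The logarithm is the usual growth of matter perturbations in the radiation era [14], and is present without any coupling. Every instability found below is stronger than this. It is either unbounded growth at fixed $k$, or amplification by at least a power of $k$.

### 2.3 Stability conditions

With all quantities evaluated at $y_-$, define $L=2-x-c_s^2(3+x)$ and

$$
\Gamma_-=1-3\omega-(1+c_s^2)x-g,\qquad
P_-(\lambda)=\lambda(\lambda+b-g)(\lambda+L)+m(\lambda+b)(\lambda+2-x). \tag{2.7}
$$

If $y_+>0$, define, with all quantities evaluated in the future limit,

$$
\begin{gathered}
P_+(\lambda)=(\lambda+A)(\lambda+\alpha)(\lambda+\beta)+B(\lambda+\beta)-C(\lambda+\alpha),\\
A=\epsilon-3\omega-c_s^2x,\qquad \beta=\epsilon-x,\qquad B=m(\epsilon y+g),\qquad C=c_s^2x(3+x).
\end{gathered} \tag{2.8}
$$

A polynomial is *Hurwitz* if all its roots have negative real part. We write $b_-=b(y_-)$.

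**Theorem 1.** *Assume (A1) and (A2).*

*(a) If $\omega_+<-1$, the system (2.4) is ill-posed. There is a compact time interval on which its coefficients are regular and some solutions are amplified by at least $e^{c_2k}$ as $k\to\infty$, with $c_2>0$.*

*(b) If $\omega<-1<\omega_+$, the model is stable if and only if $b_-\ge0$.*

*(c) If $\omega>-1$, the model is stable when all of the following hold:*

1. *$\Gamma_->0$ and $b_-\ge0$;*
2. *$P_-$ is Hurwitz, after division by $\lambda$ if $b_-=0$;*
3. *either $y_+=0$ or $P_+$ is Hurwitz.*

*It is unstable if $\Gamma_-<0$, if $b_-<0$, or if $P_-$ or $P_+$ has a root with positive real part.*

The undecided cases are marginal: $\omega_+=-1$, $\Gamma_-=0$, or a further root on the imaginary axis.

We prove (a) directly. For (b) and (c), we compute four constant matrices, which govern short and long wavelengths in the far past and far future. Appendix A shows that these control all modes at all times.

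### 2.4 Short wavelengths and the big rip

Put $v_A=\kappa V_A$ and $Y=(D_{\rm dm},D_{\rm bm},\vartheta,D_{\rm de},v_{\rm de},D_{\rm r},v_{\rm r})$. For $\kappa\ge1$, the norm $|Y|$ is equivalent to $\|X\|$. Since $\kappa'=q\kappa$, equations (2.4) and (2.5) take the form

$$
Y'=\big(\kappa J_1+J_0+O(\kappa^{-1})\big)Y ,
$$

where $J_1$ and $J_0$ do not depend on $k$. The terms of order $\kappa$ are

$$
\begin{gathered}
D_{\rm dm}'\simeq\tfrac\mu3\kappa v_T,\qquad
D_{\rm de}'\simeq-\kappa\big(\gamma v_{\rm de}+\tfrac f3v_T\big),\qquad
v_{\rm de}'\simeq\kappa c_s^2D_{\rm de}/\gamma,\\
D_{\rm r}'\simeq-\tfrac43\kappa v_{\rm r},\qquad v_{\rm r}'\simeq\tfrac14\kappa D_{\rm r}.
\end{gathered}
$$

The matrix $J_1$ is block triangular. It annihilates the three coordinate directions $D_{\rm dm},D_{\rm bm},\vartheta$, and its other eigenvalues are $\pm i/\sqrt3$ and $\pm ic_{\rm eff}$, where

$$
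c_{\rm eff}^2=n\,c_s^2,\qquad n=1+\frac{f\Omega_{\rm de}}{3E}=1+\frac{Q}{3H(\rho+P)} . \tag{2.9}
$$

**Proof of (a).** The function $E$ runs from $4/3$ to $1+\omega_+<0$. Just after its last zero, $E<0$ while $E+f\Omega_{\rm de}/3>0$. Hence $c_{\rm eff}^2<0$ on some compact interval on which $E\ne0$.

On this interval $J_1$ is smoothly diagonalisable, with one positive eigenvalue $|c_{\rm eff}|$ and all others of non-positive real part. Let $z_+$ be the corresponding component of $Y$, let $z$ collect the others, and set $G=|z_+|^2-|z|^2$. For large $k$, and as long as $G\ge0$,

$$
G'\ge 2\kappa|c_{\rm eff}|\,|z_+|^2-O(1)\big(|z_+|^2+|z|^2\big)\ge\big(2\kappa|c_{\rm eff}|-O(1)\big)G .
$$

Data with $z=0$ and $z_+\neq0$ therefore grow exponentially in $k$. ∎

From now on $\omega_+>-1$. Then $E$ is bounded below by a positive constant. This is clear for $\omega>-1$, and for $\omega<-1$ it follows from $\rho+P\ge(\rho_{\rm dm}+\rho_{\rm de})(1+\omega_+)$ and the positive limits of $E$. Thus $n\ge1$ is bounded, $c_{\rm eff}^2\ge c_s^2>1/3$, and the five distinct eigenvalues of $J_1$ stay separated.

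The *short-wave matrices* are the limits as $N\to\mp\infty$ of the diagonal blocks of $J_0$ in the eigenbasis of $J_1$. There are three kinds of block.

*Matter.* The left null vectors of $J_1$ are $D_{\rm bm}$, $\vartheta$ and

$$
\tilde D=D_{\rm dm}+\frac{\mu}{3nE}\big(\Omega_{\rm de}D_{\rm de}+\Omega_{\rm r}D_{\rm r}\big).
$$

Applying them to $J_0$ on the null space of $J_1$ gives

$$
\begin{aligned}
\tilde D'&=-\Big[1-\frac{\mu(\Omega_{\rm dm}+\Omega_{\rm bm})}{3nE}\Big]\vartheta-\Big[b+\frac{\mu\Omega_{\rm de}g}{3nE}\Big]\tilde D,\qquad D_{\rm bm}'=-\vartheta,\\
\vartheta'&=-(1-q)\vartheta-\tfrac32\big(\Omega_{\rm dm}\tilde D+\Omega_{\rm bm}D_{\rm bm}\big).
\end{aligned} \tag{2.10}
$$

*Radiation sound waves.* The left eigenvectors involve only $D_{\rm r}$ and $v_{\rm r}$. These rows of $J_0$ contain only $\vartheta$, which vanishes on the right eigenvectors. The growth exponent is therefore zero.

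*DE sound waves.* The right eigenvectors have $\tilde D=D_{\rm bm}=\vartheta=D_{\rm r}=v_{\rm r}=0$. On them $-gs=\tilde gD_{\rm de}$, where

$$
\tilde g=g\Big(1+\frac{\mu\Omega_{\rm de}}{3nE}\Big).
$$

The matrix $J_0$ multiplies $D_{\rm de}$ by $\tilde g-m$ and $v_{\rm de}$ by $x-1+c_s^2(3+x)$. The left eigenvectors give these two factors equal weight. The exponent is thus $-\Gamma/2$, with

$$
\Gamma=1-3\omega-(1+c_s^2)x-\tilde g . \tag{2.11}
$$

**Past limit.** Here $\Gamma=\Gamma_-$, and (2.10) becomes $\tilde D'=-\vartheta-b_-\tilde D$, $D_{\rm bm}'=-\vartheta$, $\vartheta'=0$. There is a growing mode if $\Gamma_-<0$ or $b_-<0$. If $\Gamma_->0$ and $b_-\ge0$, growth is at most linear in $N$.

**Future limit.** We show that all solutions are bounded, provided that $x<\epsilon$ when $\omega>-1$.

If $y_+=0$, then $\Gamma=1-3\omega>0$, and (2.10) consists of a decaying $\vartheta$ and its integrals.

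If $y_+>0$, then $E=1-\mu/3$ and $nE=E+\mu y/3$. The two brackets in (2.10) become $1/n$ and $\tilde b=\mu-g/(nr)$. By (2.3), $g<\mu y$, so

$$
\tilde b>\frac{\mu(n-1+y)}n=\frac{\mu y}{nE}.
$$

The $(\tilde D,\vartheta)$ block has negative trace, and its determinant is

$$
\tilde b(1-q)-\frac{3y}{2n}>\frac y{nE}\big[\mu(1-q)-\epsilon\big]>0 .
$$

Its solutions decay, so $D_{\rm bm}$ is bounded.

For the sound waves, $\tilde g=g/(nE)<\mu y/(nE)<3$. If $\omega<-1$, then $x<0$ and $\Gamma>1$. If $\omega>-1$ and $0<x<\epsilon<1$, equations (2.2) and (2.3) give $|\omega|>(1+x)/(3+x)$ and $\mu<3-2x$. Since $1-y=\mu/(3|\omega|)$,

$$
\tilde g<\frac{\mu y}E=\frac{3x(1-y)}{3+x}<\frac{x(3-2x)}{1+x}.
$$

Consequently

$$
\Gamma>1+\frac{3(1+x)}{3+x}-2x-\frac{x(3-2x)}{1+x}=\frac{(1-x)(6+x)}{(1+x)(3+x)}>0 .
$$

### 2.5 Long wavelengths

The *long-wave matrices* follow from (2.4) by setting $\kappa=0$ and taking $N\to\mp\infty$. Then $\mathcal K=\vartheta/3$ and $\vartheta=\frac32\sum_A\Omega_AD_A$.

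**Past limit.** We have $D_{\rm r}'=-2D_{\rm r}$ and $V_{\rm r}'=-V_{\rm r}+D_{\rm r}/4$. The variables $\eta$ and $D_{\rm bm}$ are integrals of these decaying quantities. Apart from a source proportional to $D_{\rm r}$, the dark sector obeys

$$
D_{\rm dm}'=-bs,\qquad D_{\rm de}'=-m\Delta-gs,\qquad V_{\rm de}'=(x-2)V_{\rm de}+c_s^2\Delta/\gamma .
$$

For a mode $e^{\lambda N}$ these give $s=-\lambda D_{\rm de}/(\lambda+b)$ and $D_{\rm de}=\Delta(\lambda+L)/(\lambda+2-x)$. The characteristic polynomial is therefore $P_-$, and condition 2 makes all solutions bounded. For $c_s^2=1$, the nonzero roots reproduce the exponents of [8], both for $Q\propto\rho_{\rm de}$ and for weakly coupled $Q\propto\rho_{\rm dm}$.

**Future limit.** We replace $V_{\rm r}$ by $U=\sigma V_{\rm r}$, which obeys $U'=(\kappa+\mathcal H^{-1})D_{\rm r}/4$. In the limit $U$ is constant, and $\eta$, $D_{\rm bm}$, $D_{\rm r}$ are integrals of dark sector variables.

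If $y_+>0$, then $\vartheta=\frac32(D_{\rm de}+ys)$, $\mu+f=-3\omega$ and $\gamma(3+x)=2\epsilon$. The dark sector equations become

$$
\Delta'=-A\Delta-(\epsilon y+g)s+2\epsilon xV_{\rm de},\qquad
s'=-\alpha s+m\Delta,\qquad
V_{\rm de}'=-\beta V_{\rm de}+c_s^2\Delta/\gamma . \tag{2.12}
$$

Their characteristic polynomial is $P_+$. If it is Hurwitz, all variables are bounded.

If $y_+=0$, then $\omega>-1$ and

$$
\Delta'=(3\omega-\epsilon)\Delta,\qquad V_{\rm de}'=-\epsilon V_{\rm de}+c_s^2\Delta/\gamma .
$$

Both decay, and $D_{\rm dm}$ is an integral of them, so all variables are again bounded.

### 2.6 Proof of parts (b) and (c)

**Part (c).** Suppose that $y_+>0$, so that $C>0$. If $\beta\le0$, then $P_+(-\beta)=-C(\alpha-\beta)<0$, and $P_+$ has a positive root. Condition 3 thus implies $x<\epsilon$, as required in section 2.4. Both statements in (c) now follow from sections 2.4 and 2.5 and proposition 2 of appendix A.

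**Part (b).** Instability for $b_-<0$ follows in the same way. For $b_-\ge0$, it remains to check that conditions 1–3 hold automatically.

In the past limit, $x\le0$ and $g\le f\le3|\omega|$, so $\Gamma_->0$. Write $P_-=\lambda^3+a_2\lambda^2+a_1\lambda+a_0$, where

$$
a_2=b-g+m+L=1+b+\Gamma_-,\qquad a_0=mb(2-x).
$$

If $y_-=1$, then $b=0$ and $a_1=m(2-x)>0$, so condition 2 holds. If $y_-<1$, equation (2.2) gives

$$
a_1=2(3c_s^2+\mu)-(1+c_s^2)\mu x+b\,[\,m+(1+r)L\,]. \tag{2.13}
$$

Here $\mu<3|\omega_+|<3$, so $3+x<0$ and $L>2-x>0$. It follows that $a_1>mb$ and $a_2>2-x$. Hence $a_2a_1>a_0$, and the Routh–Hurwitz test gives condition 2.

In the future limit, $y_+>0$ and $3+x=2\epsilon/\gamma<0$, so $\beta>0$ and $C>0$. Define

$$
F(\lambda)=\frac{P_+(\lambda)}{(\lambda+\alpha)(\lambda+\beta)}=\lambda+A+\frac B{\lambda+\alpha}-\frac C{\lambda+\beta}.
$$

We have

$$
A-\frac C\beta=m+\epsilon-\frac{c_s^2\epsilon(3+x)}{\beta}>m,\qquad
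\frac B\alpha=\frac{my(\epsilon+\mu-\alpha)}\alpha>-m .
$$

For $\operatorname{Re}\lambda\ge0$ this gives $\operatorname{Re}F\ge A-C/\beta+\min(0,B/\alpha)>0$. Hence $P_+$ is Hurwitz. ∎

## 3 Case studies

Throughout this section, the universe accelerates today and the couplings are positive. Equalities in the stability conditions are marginal cases and are left aside.

For quintessence, condition 3 often simplifies. **If $B\ge0$ and $\alpha\ge1$, then $P_+$ is Hurwitz exactly when**

$$
x<\epsilon\qquad\text{and}\qquad \frac{c_s^2x(3+\epsilon)}{\epsilon-x}<\epsilon-3\omega+\frac B\alpha . \tag{3.1}
$$

These inequalities say that $\beta>0$ and $P_+(0)>0$, so they are necessary. Conversely, they give $A>0$ and $\alpha>\beta>0$. The coefficients of $P_+=\lambda^3+p_2\lambda^2+p_1\lambda+p_0$ then satisfy $p_2>0$, $p_0>0$ and

$$
p_2p_1-p_0=\frac{(A+\beta)p_0}\alpha+p_2\Big[\alpha(A+\beta)+\frac{B(\alpha-\beta)}\alpha\Big]>0 .
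$$

### 3.1 Interaction model $Q=\delta H\rho_{\rm de}$

Here $f=\delta$, $g=0$, $y_-=1$, $y_+=-\delta/(3\omega)$ and $\omega_+=\omega+\delta/3$. Assumption (A1) is the positive energy condition of [1],

$$
0<\delta<-\frac{3\omega}{1+1/r_0}. \tag{3.2}
$$

**Phantom dark energy.** Since $b_-=0$, the model is viable exactly when (3.2) holds and

$$
\delta>-3(1+\omega). \tag{3.3}
$$

In [1], this inequality was an optional way to avoid the big rip. It is in fact required for well-posedness. Together with (3.2), it is also sufficient for stability on all scales.

**Quintessence.** Now $x=\delta/\gamma$, $\epsilon=(3\gamma+\delta)/2$, $\alpha=3|\omega|-\delta>1$ and $B>0$. The inequality $x<\epsilon<1$ already gives $\Gamma_->0$. It also makes

$$
P_-/\lambda=\lambda^2+(1+\Gamma_-)\lambda+m(2-x)
$$

Hurwitz. By (3.1), the model is viable exactly when (3.2) holds and

$$
\delta<\frac{3(1+\omega)^2}{1-\omega},\qquad
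\frac{c_s^2x(3+\epsilon)}{\epsilon-x}<3|\omega|+\epsilon\,\frac{3\omega^2+c_s^2\delta}{|\omega|\,(3|\omega|-\delta)} . \tag{3.4}
$$

This window is never empty. It contains all

$$
0<\delta\le\frac32\,\frac{|\omega|\,(1+\omega)^2}{c_s^2+|\omega|}, \tag{3.5}
$$

because then $x<\epsilon$ and $c_s^2x/(\epsilon-x)<|\omega|$, while $|\omega|(3+\epsilon)<3|\omega|+\epsilon$.

As $\omega\to-1^+$, both $x$ and $\epsilon$ are $O(\gamma)$, and (3.4) reduces to $(1+c_s^2)x<\epsilon\,[1+O(\gamma)]$. The threshold is therefore

$$
\delta_*=\frac{3(1+\omega)^2}{2(1+c_s^2)}\,\big[1+O(1+\omega)\big]. \tag{3.6}
$$

For example, with $\omega=-0.9$ and $c_s^2=1$, the model is stable for $\delta\le0.0071$ and unstable for $\delta\ge0.0075$. The growing eigenvector of (2.12) has $\Delta\neq0$, so the instability appears in the gauge-invariant DE density contrast.

If stability is required only up to the present, the future matrices drop out of appendix A and conditions 1 and 2 remain. For $c_s^2=1$ they give $\delta<(1+\omega)(1-3\omega)/2$. The true threshold (3.6) is smaller by a factor of order $1+\omega$, so it cannot be seen from the past evolution.

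### 3.2 Interaction model $Q=\delta H\rho_{\rm dm}$

Here $f=g=\delta r$, $\mu=\delta$, $b=0$ and $y_+=0$. Positivity requires $0<\delta<-3\omega/(1+r_0)$ [1]. Since $\omega_+=\omega$, every phantom model is ill-posed. This removes the whole region classed as viable in [1].

For quintessence with $c_s^2=1$, equation (2.2) gives $f(y_-)=3|\omega|-\delta$, so $\Gamma_-=1+\delta-2x$. If $\Gamma_->0$, then $a_2>0$, and (2.13) gives $a_1>(3-\delta)(2+\delta)>0$. The model is therefore viable exactly when

$$
-\frac{1+7\omega}{3+\omega}<\delta<-\frac{3\omega}{1+r_0}. \tag{3.7}
$$

This requires $\delta>1/2$. For $r_0=0.388$, the interval is empty whenever $-1<\omega<-0.58$. The model has no viable region near $\Lambda$CDM.

### 3.3 Further interaction models

We take $c_s^2=1$, absorb the factor 3 used in [2] into the couplings, and write $\rho_{\rm d}=\rho_{\rm dm}+\rho_{\rm de}$.

- For the general linear kernel, $b_-=\delta_{\rm de}/r_->0$. Part (b) shows that a phantom model is stable exactly when $\omega_+>-1$.
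- For $Q=\delta H\rho_{\rm dm}\rho_{\rm de}/\rho_{\rm d}$, we have $f=\delta y$, $y_-=1$ and $y_+=0$. For quintessence, $\Gamma_->0$ implies $x<2$ and hence condition 2.
- For $Q=\delta H\rho_{\rm dm}^2/\rho_{\rm d}$, we have $y_+=0$ and $b_-=-\delta y_-(1-y_-)<0$. The model is never stable.
- For $Q=\delta H\rho_{\rm de}^2/\rho_{\rm d}$, we have $y_-=1$ and $f(1)=0$, so conditions 1 and 2 hold. In the future, $\omega_+=-3\omega^2/(\delta-3\omega)$, $\alpha=3|\omega|$ and $B=my(\epsilon-f)$. For quintessence, $B>0$ when $x<\epsilon$, so (3.1) applies.

**Table 1.** Viability conditions for positive couplings and $c_s^2=1$. The bounds in the second column are those of [1, 2], except in the fourth row, where the bound ensures that $r$ decreases.

| $Q/H$ | Background condition (A1) | Stable for $\omega<-1$ | Stable for $\omega>-1$ |
|---|---|---|---|
| $\delta\rho_{\rm de}$ | $\delta<-3\omega/(1+1/r_0)$ | $\delta>-3(1+\omega)$ | (3.4) |
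| $\delta\rho_{\rm dm}$ | $\delta<-3\omega/(1+r_0)$ | never | $\delta>-(1+7\omega)/(3+\omega)$ |
| $\delta_{\rm dm}\rho_{\rm dm}+\delta_{\rm de}\rho_{\rm de}$ | $\delta_{\rm dm}r_0+\delta_{\rm de}<-3\omega r_0/(1+r_0)$ | $\omega_+>-1$ | theorem 1(c) |
| $\delta\rho_{\rm dm}\rho_{\rm de}/\rho_{\rm d}$ | $\delta<-3\omega$ | never | $\delta<(1+\omega)(1-3\omega)/2$ |
| $\delta\rho_{\rm dm}^2/\rho_{\rm d}$ | $\delta<-3\omega/r_0$ | never | never |
| $\delta\rho_{\rm de}^2/\rho_{\rm d}$ | $\delta<-3\omega r_0$ | $\delta>3\omega(1+\omega)$ | (3.1) |

In the fourth row the doom factor rule is reversed. All models with $\mathbf d<0$ are ill-posed, and all stable models have $\mathbf d>0$.

### 3.4 Dependence on the choice of expansion rate

As noted in [6], one may instead define $H$ in $Q$ by the DM expansion, so that $\mathcal K=\vartheta/3$. Then $n=1$, and the mechanism behind part (a) is absent.

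Parts (b) and (c) are unchanged. The long-wave matrices are the same, $\tilde g=g$, and the first equation of (2.10) becomes $D_{\rm dm}'=-(1-\mu/3)\vartheta-bD_{\rm dm}$. The past conditions are thus the same. For $y_+>0$, the future matter block has determinant $b(1-q)-\epsilon y>0$, because $b>\mu y$. The bounds on $\Gamma$ still hold because $g<\mu y$.

A negative doom factor is insufficient with this choice too. For $f=\delta$ and $\omega<-1$, equation (2.12) still applies, and

$$
P_+(0)\to\tfrac{27}{4}\,|\omega|\,(1-\omega)(1+\omega)<0\qquad\text{as }\delta\to0^+ .
$$

Sufficiently weakly coupled phantom models therefore have a growing mode on the attractor.

## 4 Conclusions

We derived stability conditions for iDEDM models that hold on all scales and throughout the expansion history. They are necessary and sufficient apart from marginal cases. A negative doom factor is neither necessary nor sufficient.

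In the standard perturbation scheme, a big rip makes the equations ill-posed, and a phantom model without one is stable exactly when $b_-\ge0$. For $Q=\delta H\rho_{\rm de}$, the viable set consists of the phantom region (3.3) and the quintessence window (3.4), both subject to (3.2). For $Q=\delta H\rho_{\rm dm}$, only strongly coupled quintessence survives.

These results concern linear perturbations with constant $\omega$, $Q>0$ and perfect-fluid radiation. They do not cover the parametrised post-Friedmann scheme [15], which replaces the DE pressure law. We have not imposed observational constraints or subluminality. Equation (2.9) shows that subluminality would further require $nc_s^2\le1$, which excludes $c_s^2=1$ in the standard scheme.

## A Reduction to the four limiting matrices

We use standard tools of asymptotic integration [16], and give the estimates because they must be uniform in $k$.

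**Lemma.** *Let $Z'=(M+R(N))Z$ on an interval with possibly infinite endpoints $N_1<N_2$. Suppose that $M$ is constant and that, for some $\nu>0$,*

$$
\|R(N)\|\le c_0\big(e^{-\nu(N-N_1)}+e^{-\nu(N_2-N)}\big).
$$

*(i) If $\|e^{Mt}\|\le c_0(1+t)^p$ for $t\ge0$, with $p=0$ or $1$, then $|Z(N)|\le c\,(1+N-N_i)^p|Z(N_i)|$ for $N\ge N_i$. The constant $c$ depends only on $c_0$ and $\nu$.*

*(ii) If $M$ has an eigenvalue with positive real part, there is $c>0$, depending only on $M$, $c_0$ and $\nu$, with the following property. For all large $\ell\le N_2-N_1$, some solution is amplified by at least $e^{c\ell}$.*

*Proof.* (i) Put $u=|Z|/(1+N-N_i)^p$. Duhamel's formula and the inequality

$$
\frac{(1+t_1)(1+t_2)}{1+t_1+t_2}\le1+\min(t_1,t_2)
$$

give

$$
u(N)\le c_0u(N_i)+c_0\int_{N_i}^N\big[1+\min(t-N_1,N_2-t)\big]\,\|R(t)\|\,u(t)\,dt .
$$

The integral of the kernel is bounded independently of $N_1$ and $N_2$, so Gronwall's inequality applies.

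(ii) Choose a subinterval of length $\tau\ell$, with $\tau\le1/3$, at distance at least $\ell/3$ from both ends. On it $\|R\|\le\varrho=2c_0e^{-\nu\ell/3}$. Its propagator differs from $e^{M\tau\ell}$ by at most $e^{\|M\|\tau\ell}(e^{\varrho\tau\ell}-1)$. This tends to zero as $\ell\to\infty$ if $\tau\|M\|<\nu/3$, while $\|e^{M\tau\ell}\|$ grows exponentially in $\ell$. ∎

**Proposition 2.** *Assume (A1), (A2) and $\omega_+>-1$. Suppose that $\|e^{Mt}\|=O(1+t)$ for the past short-wave matrix and $\|e^{Mt}\|=O(1)$ for the other three. Then (2.6) holds. If instead one of the four has an eigenvalue with positive real part, then (2.6) fails.*

*Proof.* Fix $T$ so that $q\ge1/2$ for $N\le-T$, and $q$ is below a negative constant for $N\ge T$. Fix also a large $\kappa_0$, independent of $k$.

*Short waves, $\kappa\ge\kappa_0$.* The eigenvalues of $J_1$ are separated, so there is a matrix $S(N)$ with $S^{-1}J_1S=\Lambda$ diagonal and purely imaginary. It is a smooth function of the background. Thus $S^{\pm1}$, $S'$ and $S''$ are bounded, and at both ends $S$ converges and $S'\to0$ exponentially.

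Split

$$
S^{-1}J_0S-S^{-1}S'=J_{\rm d}+J_{\rm o}
$$

into the part that preserves the eigenspaces of $\Lambda$ and the remainder. The equation $[\Lambda,W]=-J_{\rm o}$ has a bounded solution $W$ with bounded derivative. The substitution

$$
Y=S\,(1+W/\kappa)\exp\Big(\int\kappa\Lambda\,dN\Big)Z
$$

is uniformly bounded and invertible for large $\kappa_0$. Its last factor is unitary and commutes with $J_{\rm d}$, so

$$
Z'=\big(J_{\rm d}+O(\kappa^{-1})\big)Z . \tag{A.1}
$$

The matrix $J_{\rm d}$ converges exponentially to the short-wave matrices. For $|N|\ge T$, the term $\kappa^{-1}$ decays exponentially away from the crossing $\kappa=\kappa_0$. The lemma therefore applies on each of the two intervals on which $|N|\ge T$ and $\kappa\ge\kappa_0$. For large $k$, their lengths lie between two positive multiples of $\ln k$.

*Long waves, $\kappa\le\kappa_0$.* On each of the two half-lines on which $|N|\ge T$ and $\kappa\le\kappa_0$, the norm $\|X\|$ is equivalent to the Euclidean norm of the variables of section 2.5. The system differs from its limit by exponentially decaying background terms and terms of order $\kappa$. In the future this uses

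$$
\kappa^2|V_{\rm r}|\le\kappa|U|,\qquad \Omega_{\rm r}|V_{\rm r}|\le\Omega_{\rm r}\mathcal H|U|,
$$

where $\Omega_{\rm r}\mathcal H$ decays as $a^{\epsilon-3}$. The lemma applies here as well.

*The interval $|N|\le T$.* If $k\le\kappa_0\max_{|N|\le T}\mathcal H$, the coefficients of (2.4) are uniformly bounded. Otherwise $\kappa\ge\kappa_0$ throughout, and (A.1) has bounded coefficients. In either case the amplification is bounded independently of $k$.

Each mode passes through at most five such intervals. Under the first hypothesis, part (i) of the lemma bounds the amplification by a constant on four of them, and by a multiple of $\ln(2+k)$ on the past short-wave interval. Multiplying these bounds gives (2.6).

Under the second hypothesis, part (ii) gives unbounded amplification at fixed $k$ on a long-wave interval, or amplification by a power of $k$ on a short-wave interval. Either contradicts (2.6). ∎
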